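\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}\newtheorem{exm}[thm]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\spd}{\operatorname{sp}}
\newcommand{\dr}{\operatorname{dr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\id}{\operatorname{id}}

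\title{Approximate conjugacy of isometric extensions\\
and mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha$ be a minimal homeomorphism of an infinite compact metrizable
space. Every isomorphism between the suspensions of two $SU(2)$-extensions
of $\alpha$ can be deformed until it intertwines the flows up to an error
of at most $\frac\pi2\mdim(\alpha)+\ep$ per unit time, and we show that this
bound is exact for every $\alpha$. When the mean dimension is zero, we
classify the extensions of $\alpha$ by any compact connected Lie group up to
fibrewise approximate conjugacy, by a bundle and its rotation data.
The classification holds for one-parameter families if and only if
$C(X)\rtimes_\alpha\Z$ is $\mathcal Z$-stable.
\end{abstract}

\section{Introduction}

For a Cantor minimal system, $K$-theory determines both the strong orbit
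equivalence class \cite{GPS} and the approximate $K$-conjugacy class
\cite{LM1}. Lin and Matui \cite{LM2,LM3} extended the second result to rigid
isometric extensions of Cantor minimal systems by the circle. They suggested
that approximate conjugacy should be governed by $K$-theoretical data far
more generally. Later work treats Furstenberg transformations of the torus
\cite{L3} and further Cantor--circle extensions \cite{LLW}. In these results
the base of the extension has dimension at most one.

Meanwhile the classification of the crossed products has been settled.
For a minimal homeomorphism $\alpha$ of an infinite compact metrizable space
$X$, the algebra $C(X)\rtimes_\alpha\Z$ is $\mathcal Z$-stable, hence
classifiable, exactly when the mean dimension $\mdim(\alpha)$ vanishes.
One direction is due to Elliott and Niu \cite{EN1}; the other is in the recent
preprint \cite{OAI}. In this paper we study isometric extensions of an
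arbitrary minimal base, and find that their approximate conjugacy theory has
the same boundary.

Let $K$ be a compact connected Lie group. A cocycle $\phi:X\to K$ defines the
homeomorphism $\alpha\times\phi$ of $X\times K$, and a principal bundle
$P_\phi$, with a flow, over the mapping torus of $\alpha$. We call a bundle
isomorphism $\gamma:P_\phi\to P_\psi$ a \emph{link}. Its \emph{speed}
$\spd(\gamma)$ is the infimum, over its homotopy class, of the rate at which
it fails to intertwine the flows. Speed zero means that $\gamma$ is realized
by approximate conjugacies. The centre of $K$ gives an obvious lower bound
for the speed, the \emph{drift} $\dr(\gamma)$, which is a rotation number.
We prove that
\[ \dr(\gamma)\le\spd(\gamma)\le\dr(\gamma)+c_K\mdim(\alpha) \]
with a constant depending only on $K$ and its metric (Theorem \ref{Tupper}).
For the unit sphere $K=SU(2)$ we obtain the exact formula
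\[ \sup_\gamma\,\spd(\gamma)=\frac\pi2\,\mdim(\alpha) \]
for every minimal $\alpha$, including those of infinite mean dimension
(Theorem \ref{Texact}). Thus mean dimension is precisely the defect of
approximate conjugacy. The formula is a counterpart, involving no operator
algebra, of the Phillips--Toms formula for the radius of comparison proved in
\cite{OAI}.

In mean dimension zero we deduce that two cocycles are approximately
cohomologous if and only if they are joined by links of arbitrarily small
drift. For semisimple $K$ this just says that $P_\phi\cong P_\psi$. For
$K=U(n)$ and $\dim X\le2n-2$, the complete invariant is the class of the
cocycle in the unitary group of the crossed product modulo the closure of the
commutators. This is the invariant that Lin and Matui had to add in order to
classify unitaries \cite[Section 3]{LM3}. We also show that the classification
holds for one-parameter families if and only if the crossed product is
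$\mathcal Z$-stable (Theorem \ref{Tequiv}). Finally, for rigid extensions of a
base of real rank zero, we strengthen approximate conjugacy to approximate
$K$-conjugacy (Theorem \ref{TK}).

The upper bound is a dynamical version of estimates of Gromov \cite{G} and of
Calder and Siegel \cite{CS}, which bound the lengths in a family of paths by
the dimension of the family. The use of towers to find almost invariant
sections appears in \cite{ABD}, and Bochi and Navas \cite{BN} proved that
drift is the only obstruction when the fibre has nonpositive curvature.
For the lower bound we follow the scheme of \cite{OAI} and \cite{EN2}, and we
use the torus compression theorem of those preprints as a quoted result.
The new step is to obtain its hypothesis from the shortening of paths in
$SU(2)$, in place of Cuntz comparison. The upper bound, the classification
and Theorem \ref{TK} do not depend on these preprints.

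All our extensions are isometric and have a fixed base. Our converse concerns
prescribed links, or families of cocycles. We do not claim that it holds for
single cocycles with no link prescribed.

\section{Preliminaries}

Throughout, $X$ is compact and metrizable, and $\alpha$ is a homeomorphism of
$X$ that has an infinite minimal system as a factor. We write $M_\alpha$ for
the set of invariant probability measures.

\begin{df}[\cite{LW}]
For a finite open cover $\U$, let $\D(\U)$ be the least order (multiplicity
minus one) of a finite open refinement. Put
$\U^n=\bigvee_{i=0}^{n-1}\alpha^{-i}\U$ and
\[ \mdim(\alpha,\U)=\lim_n\frac{\D(\U^n)}n=\inf_n\frac{\D(\U^n)}n,\qquad
\mdim(\alpha)=\sup_\U\mdim(\alpha,\U). \]
\end{df}

\begin{lem}\label{Ltower}
For $n\ge1$ and $\ep>0$ there are an open set $U$ and a closed set
$B\subset U$ such that $U,\alpha(U),\dots,\alpha^{n-1}(U)$ are disjoint and,
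for all large $N$, every orbit segment of length $N$ visits $B$ at least
$(1-\ep)N/n$ times.
\end{lem}

\begin{proof}
The minimal factor has the uniform Rokhlin property \cite{N} (see also
\cite{Li}). That is, it has finitely many disjoint open towers, as tall as we
like, whose complement is uniformly small for all invariant measures. Pull them
back to $X$ and cut them into towers of height $n$. The union $U$ of the new
bases satisfies $\mu(U)>(1-\ep)/n$ for all $\mu\in M_\alpha$. By compactness of
$M_\alpha$, the same holds for an open set whose closure $B$ lies in $U$.
Limits of empirical measures are invariant, which gives the last assertion.
\end{proof}

Fix a compact connected Lie group $K$ with a bi-invariant Riemannian metric.
We always give $SU(2)$ the metric of the unit sphere of the quaternions.
The universal cover of $K$ is a Riemannian product $K_s\times\mathfrak z$,
where $K_s$ is compact and simply connected and $\mathfrak z$ is a Euclidean
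space. For a path $c$ in $K$, let $z(c)\in\mathfrak z$ be the increment of the
second coordinate along a lift of $c$. It is unchanged by left and right
translations, and $|z(c)|\le\len(c)$.

A \emph{cocycle} is a continuous map $\phi:X\to K$. We put
$(\alpha\times\phi)(x,y)=(\alpha x,\phi(x)y)$ and
\[ P_\phi=X\times[0,1]\times K\big/\,(x,1,y)\sim(\alpha x,0,\phi(x)y). \]

\begin{df}\label{Dlink}
A \emph{link} from $\phi$ to $\psi$ is a continuous map
$\gamma:X\times[0,1]\to K$ with
\[ \gamma(\alpha x,0)=\psi(x)\gamma(x,1)\phi(x)^{-1}. \]
Its \emph{speed} $\spd(\gamma)$ is the infimum of all $\Lambda$ such that
$\gamma$ is homotopic, through links from $\phi$ to $\psi$, to one that is
$\Lambda$-Lipschitz in $t$. Its \emph{drift} is
\[ \dr(\gamma)=\max_{\mu\in M_\alpha}\Big|\int z_\gamma\,d\mu\Big|,
\qquad\text{where } z_\gamma(x)=z(\gamma(x,\cdot)). \]
\end{df}

Links are the same as isomorphisms $P_\phi\to P_\psi$ over the mapping torus,
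by $(x,t,y)\mapsto(x,t,\gamma(x,t)y)$. They are composed and inverted
pointwise. A homotopy of links changes $z_\gamma$ by a function of the form
$b\circ\alpha-b$. Hence the drift is a homotopy invariant, and
$\dr(\gamma)\le\spd(\gamma)$. By the Krylov--Bogolyubov argument,
\begin{equation}\label{Edrift}
\lim_{n\to\infty}\frac1n\max_x\Big|\sum_{i=0}^{n-1}z_\gamma(\alpha^ix)\Big|
=\dr(\gamma).
\end{equation}

Let $K\times K$ act on $K$ by $(a,b)y=ayb^{-1}$, and put
$A(x)=(\psi(x),\phi(x))$. The \emph{unfolding} of $\gamma$ is the unique
continuous extension $\Gamma:X\times\R\to K$ satisfying
\begin{equation}\label{Eunfold}
\Gamma(\alpha x,t)=A(x)\Gamma(x,t+1).
\end{equation}
Conversely, any continuous $\Gamma$ satisfying \eqref{Eunfold} restricts to a
link. On $[i,i+1]$ the path $\Gamma(x,\cdot)$ is an isometric copy of
$\gamma(\alpha^ix,\cdot)$.

\begin{df}
Cocycles $\phi$ and $\psi$ are \emph{approximately cohomologous} if for every
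$\ep>0$ there is a continuous $h:X\to K$ with
\begin{equation}\label{Eapp}
\dist\big(h(\alpha x)\phi(x)h(x)^{-1},\psi(x)\big)\le\ep
\quad\text{for all }x\in X.
\end{equation}
\end{df}

In that case the homeomorphisms $(x,y)\mapsto(x,h(x)y)$ conjugate
$\alpha\times\phi$ arbitrarily close to $\alpha\times\psi$, and their inverses
do the reverse. So the two extensions are approximately conjugate, and so are
their quotients on $X\times K/H$ for any closed subgroup $H$.

\begin{rem}\label{Rlink}
If a link $\gamma$ is $\ep$-Lipschitz in $t$, then $h=\gamma(\cdot,0)$
satisfies \eqref{Eapp}. Conversely, if \eqref{Eapp} holds and $\ep$ is less
than the injectivity radius, the short geodesics from $h(x)$ to
$\psi(x)^{-1}h(\alpha x)\phi(x)$ form a link that is $\ep$-Lipschitz in $t$.
\end{rem}

Families of paths are continuous for the uniform topology unless otherwise
stated. A family with compact parameter space can be replaced by its
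\emph{inscribed polygons}, that is, the broken geodesics through its values on
a fixed fine subdivision of $[0,1]$. This operation is a homotopy relative to
the endpoints. It does not increase lengths, and it commutes with isometries,
so it takes links to links. For polygons, length is continuous in the parameter.

For an $H^1$ path put $\|c\|=(\int_0^1|c'|^2)^{1/2}$. Then $\len(c)\le\|c\|$,
and pointwise products satisfy $\|c\tilde c\|\le\|c\|+\|\tilde c\|$. Reparametrize
each inscribed polygon proportionally to the sum of arclength and time. The
resulting family is continuous in $H^1$ and has $\|c\|$ at most the original
length plus one. We call this \emph{regularization}.

Let $\Omega(y)$ be the space of $H^1$ paths in $K_s$ from $1$ to $y$. For $y$ in
a dense set, namely the points not conjugate to $1$, the energy $\|c\|^2$ is a
Morse function on $\Omega(y)$ \cite{M,Pa}. Up to homotopy, $\{\|c\|<r\}$ is
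then a finite complex with one cell for each geodesic of length less than $r$,
and $\Omega(y)$ is obtained from it by attaching one cell for each remaining
geodesic. The dimension of a cell is the index of its geodesic.

Since $K_s$ has positive Ricci curvature, every sufficiently long geodesic
segment has positive index. Cutting a geodesic into such segments, we find
$c_K>0$ such that, for every integer $d\ge0$,
\begin{equation}\label{Eindex}
\text{geodesics of length at least $c_K(d+2)$ have index greater than $d$.}
\end{equation}
In $SU(2)$, a geodesic with length in $(j\pi,(j+1)\pi)$ has index $2j$. So we
may, and do, take $c_{SU(2)}=\pi/2$.

\section{Links of small speed}

\begin{lem}\label{Lshort}
Let $(c_p)_{p\in P}$ be a family of paths in $K$, where $P$ is a finite
polyhedron of dimension at most $d$. It is homotopic, relative to the
endpoints, to a family whose path at $p$ has length at most
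$|z(c_p)|+c_K(d+2)+1$.
\end{lem}

\begin{proof}
Translate the paths to start at $1$, lift them to $K_s\times\mathfrak z$, and
straighten the second coordinate. This reduces the problem to $K=K_s$.
Regularize the family, and put $r=c_K(d+2)$. Fix $\ep\le1/(2d+2)$ smaller than
the injectivity radius. Triangulate $P$ so that, on each simplex $\sigma$, the
endpoints $c_p(1)$ are within $\ep$ of a point $y_\sigma$ not conjugate to $1$.
Multiply $c_p$ pointwise by the short geodesic from $1$ to
$c_p(1)^{-1}y_\sigma$. This identifies families over $\sigma$ having the given
endpoints with maps $\sigma\to\Omega(y_\sigma)$, and changes $\|\cdot\|$ by less
than $\ep$.

Suppose that $\|c_p\|<r+2j\ep$ on the $(j-1)$-skeleton, and let $\sigma$ be a
$j$-simplex. The corresponding map $\sigma\to\Omega(y_\sigma)$ takes
$\partial\sigma$ into $\{\|c\|<r+(2j+1)\ep\}$. By \eqref{Eindex}, it can be
deformed into this set relative to $\partial\sigma$. Undoing the identification
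gives $\|c_p\|<r+(2j+2)\ep$ on $\sigma$. Extend the homotopy over the higher
simplices, one at a time, and continue. At the end
$\|c_p\|<r+(2d+2)\ep\le r+1$.
\end{proof}

The next lemma turns an average bound into a pointwise one.

\begin{lem}\label{Lslide}
Let $\gamma$ be a link consisting of polygons, with unfolding $\Gamma$. If
\[ \limsup_{N\to\infty}\frac1N\max_x\len\big(\Gamma(x,\cdot)|_{[0,N]}\big)
\le\Lambda, \]
then $\spd(\gamma)\le\Lambda$.
\end{lem}

\begin{proof}
Fix $\ep>0$. Let $s(x,t)$ be $\ep t$ plus the signed length of
$\Gamma(x,\cdot)$ from $0$ to $t$. This function is continuous, is an increasing
bijection of $\R$ in $t$, and satisfies $s(\alpha x,t)=s(x,t+1)-s(x,1)$. Put
\[ S(x,t)=\frac1R\int_0^Rs(x,t+r)\,dr. \]
For large $R$ we have $0<\partial_tS\le\Lambda+2\ep$ everywhere. Define $\tau$
by $s(x,\tau(x,t))=S(x,t)$. Since $S(\alpha x,t)=S(x,t+1)-s(x,1)$, we get
$\tau(\alpha x,t)=\tau(x,t+1)-1$. Hence the maps
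$\Gamma(x,(1-\lambda)t+\lambda\tau(x,t))$, $0\le\lambda\le1$, all satisfy
\eqref{Eunfold}. For $\lambda=1$, the distance between the values at $t$ and
$t'$ is at most $|S(x,t)-S(x,t')|\le(\Lambda+2\ep)|t-t'|$.
\end{proof}

Fix a link $\gamma$. An \emph{$n$-chain over $x$} is a tuple of paths
$(\gamma_0,\dots,\gamma_{n-1})$ such that
\[ \gamma_0(0)=\gamma(x,0),\qquad
\gamma_{i+1}(0)=A(\alpha^ix)\gamma_i(1),\qquad
\gamma_{n-1}(1)=\gamma(\alpha^{n-1}x,1). \]
Its length is the sum of the lengths of its paths. The \emph{given} chain is
$(\gamma(\alpha^ix,\cdot))_{i<n}$.

\begin{lem}\label{Lchain}
Suppose that $\gamma$ consists of polygons, and let
$\Lambda>\dr(\gamma)+c_K\mdim(\alpha)$. For some $n$ there is a family of
$n$-chains over $x$, continuous in $(x,s)\in X\times[0,1]$, which is the given
chain for $s=0$ and has length at most $n\Lambda$ for $s=1$.
\end{lem}

\begin{proof}
Give $K\times K$ the sum of the two distances, and its Lie algebra the sum of
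the two norms. Replacing a path $c(t)$ by $\exp(t\xi)c(t)$ adds at most $|\xi|$
to its length. Fix a small $\eta>0$. Let $\U$ be a fine open cover, let $P$ be
the nerve of a refinement of $\U^n$ of order $\D(\U^n)$, and let $q:X\to P$ be
given by a partition of unity.

If $\U$ is fine enough, independently of $n$, there are continuous maps
$a_i:P\to K\times K$ and $\gamma_i':P\times[0,1]\to K$, $0\le i<n$, such that
\begin{itemize}
\item $a_i(qx)$ is within $\eta$ of $A(\alpha^ix)$;
\item $\gamma_i'(qx,\cdot)$ is uniformly within $\eta$ of
$\gamma(\alpha^ix,\cdot)$;
\item $\gamma'_{i+1}(p,0)=a_i(p)\gamma'_i(p,1)$ for $i<n-1$.
\end{itemize}
Indeed, the maps $A\circ\alpha^i$ and the vertices of the polygons
$\gamma(\alpha^ix,\cdot)$ are nearly constant on the members of $\U^n$. Embed
their targets in Euclidean space, interpolate linearly on $P$, and retract.
This gives $a_i$ and the vertices of $\gamma'_i$. For $i<n-1$, define the last
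vertex of $\gamma'_i$ by the third condition instead.

The paths $(a_{i-1}(p)\cdots a_0(p))^{-1}\gamma_i'(p,\cdot)$ concatenate to a
path $c_p$, and
\[ \Big|z(c_{qx})-\sum_{i<n}z_\gamma(\alpha^ix)\Big|\le2\eta n. \]
Apply Lemma \ref{Lshort} to $(c_p)$, cut the deformed paths into $n$ pieces
again, and apply the isometries $a_{i-1}(p)\cdots a_0(p)$. We obtain homotopies
$\gamma'_{i,s}$ that preserve the third condition and the two outer endpoints.
At $s=1$ their total length is at most $|z(c_p)|+c_K(\D(\U^n)+2)+1$.

It remains to convert these into chains over $x$. Put
\[ \gamma_{i,s}(x,t)=\exp((1-t)\zeta_i(x))\exp(t\xi_i(x))\,
\gamma'_{i,s}(qx,t), \]
where $\zeta_i$ and $\xi_i$ are the following continuous functions, all of norm
at most $\eta$. For $i<n-1$, let $\xi_i(x)=\log(A(\alpha^ix)^{-1}a_i(qx))$. Let
$\xi_{n-1}(x)$ be the logarithm of the left translation taking
$\gamma'_{n-1}(qx,1)$ to $\gamma(\alpha^{n-1}x,1)$. Let $\zeta_0(x)$ be the
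logarithm of the left translation taking $\gamma_0'(qx,0)$ to $\gamma(x,0)$, and
let $\zeta_i=0$ for $i>0$.

Then $(\gamma_{i,s}(x,\cdot))_i$ is an $n$-chain over $x$. For $s=0$ it is
within $3\eta$ of the given chain, so short geodesics join the two through
chains. By \eqref{Edrift}, its length for $s=1$ is at most
\[ n\big(\dr(\gamma)+c_K\mdim(\alpha)+4\eta\big)+o(n), \]
uniformly in $x$. Take $\eta$ small and then $n$ large.
\end{proof}

\begin{thm}\label{Tupper}
Every link satisfies
$\dr(\gamma)\le\spd(\gamma)\le\dr(\gamma)+c_K\mdim(\alpha)$.
\end{thm}

\begin{proof}
We may assume that $\mdim(\alpha)$ is finite and that $\gamma$ consists of
polygons. Take $\Lambda$, $n$ and the chains $(\gamma_{i,s})$ from Lemma
\ref{Lchain}. Choose a subdivision fine enough for all these paths, and let $C$
bound the lengths of their inscribed polygons.

Now fix $\ep>0$, take $B\subset U$ from Lemma \ref{Ltower}, and choose a
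continuous $\chi:X\to[0,1]$ with support in $U$ and $\chi|_B=1$. For $x\in U$
and $0\le i<n$, replace $\gamma(\alpha^ix,\cdot)$ by
$\gamma_{i,\chi(x)}(x,\cdot)$. Leave $\gamma$ unchanged elsewhere. The result is
a link, and scaling $\chi$ to zero shows that it is homotopic to $\gamma$. Pass
to its inscribed polygons.

In an orbit segment of large length $N$, all but at most $\ep N+n$ of the times
belong to complete passages through the tower over $B$. Each passage
contributes length at most $n\Lambda$. The length of the unfolding over $[0,N]$
is therefore at most $\Lambda N+C(\ep N+n)$. By Lemma \ref{Lslide},
$\spd(\gamma)\le\Lambda+C\ep$. Since $C$ was chosen before $\ep$, the theorem
follows.
\end{proof}

\section{Mean dimension as a speed}

In this section $K=SU(2)$. Let $D^3$ be the unit ball of the pure quaternions,
with boundary $S^2$. As a matrix, a point of $S^2$ has the form
$\sqrt{-1}\,(2P-1)$ for a rank one projection $P$ on $\C^2$. Let $\lambda$ be the
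line bundle over $S^2$ whose fibre is the range of $P$.

For $w=(w_1,\dots,w_k)\in(D^3)^k$, let $e(w)$ be the broken geodesic whose $j$th
piece is
\[ t\mapsto\exp(\pi w_1)\cdots\exp(\pi w_{j-1})\exp(\pi tw_j),\qquad 0\le t\le1. \]
It has length at most $\pi k$. Its endpoint is a $\pi$-Lipschitz function of each
$w_j$, and equals $(-1)^k$ when $w\in(S^2)^k$.

\begin{lem}\label{Lbundle}
Let $T$ be a compact metrizable space and $v:T\to(S^2)^k$ continuous. Let
$k_0,k_1$ be integers with $k_1\ge\max(k,k_0)$. Suppose that the family
$e\circ v$ is homotopic, relative to the endpoints and through paths of length
at most $\pi k_1$, to a family of paths of length at most $\pi k_0$. Then
$E=\bigoplus_{j=1}^kv_j^*\lambda$ embeds in the trivial bundle of rank
$k_0+k_1+2$.
\end{lem}

\begin{proof}
Fix a point $y$ at distance $\pi/2$ from $\pm1$. Append to all paths the short
geodesic from $(-1)^k$ to $y$. Then regularize, using one subdivision both for
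the homotopy and for the family $e$ over $(S^2)^k$. Put $r_i=k_i+1$ and
$\Omega_r=\{c\in\Omega(y):\|c\|<\pi r\}$. As $\pi/2+1<\pi$, the family $e$ and
the homotopy now lie in $\Omega_{r_1}$, and the homotopy ends in $\Omega_{r_0}$.
The geodesics from $1$ to $y$ have length $(j+\frac12)\pi$ and index $2j$.
Hence $\Omega_r$ has the homotopy type of a connected finite complex of
dimension less than $2r$.

Multiplication by a fixed path in $U(2)$ turns elements of $\Omega(y)$ into
loops. Bott periodicity then gives a map $\beta:\Omega(y)\to BU$. Over $(S^2)^k$,
the family $e$ is homotopic to the pointwise product
\[ \prod_{j=1}^k\exp(\pi tw_j)
=e^{-\pi\sqrt{-1}\,kt}\prod_{j=1}^k\big(e^{2\pi\sqrt{-1}\,t}P_j+1-P_j\big), \]
where $w_j=\sqrt{-1}\,(2P_j-1)$. The factors on the right are the Bott loops of
the projections $P_j$. So $\beta\circ e$ classifies $[E_k]-k$, where $E_k$ is the
sum of the $k$ coordinate pullbacks of $\lambda$.

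On a complex of dimension at most $2r$, every reduced $K$-class is represented
by a bundle of rank $r$, unique up to isomorphism \cite{H}. Represent $\beta$
on $\Omega_{r_1}$ by a bundle $F_1$ of rank $r_1$. Represent $-\beta$ on
$\Omega_{r_0}$ by a bundle $F_0$ of rank $r_0$. By uniqueness,
$e^*F_1\cong E_k\oplus\C^{r_1-k}$ over $(S^2)^k$, and $F_1\oplus F_0$ is trivial
over $\Omega_{r_0}$. The pullbacks of $F_1$ to $T$ by the two ends of the
homotopy are isomorphic. The first contains $E$, and the second embeds in the
trivial bundle of rank $r_0+r_1$.
\end{proof}

We quote two topological results. Fix $p\ge1$ and put $Q=[-1,1]^{2p+1}$. A
factor of a power of $Q$ is called a \emph{slot}. The first result is the torus
compression theorem, from the companion preprint to \cite{OAI}. We use the
statement in \cite[Theorem 3.1]{EN2}.

\begin{thm}\label{Tcomp}
There are a closed submanifold $L$ in the interior of $Q$ and line subbundles
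$\lambda_1,\dots,\lambda_p$ of $L\times\C^2$ with the following property.
Let $Y$ be compact and metrizable, let $0<a<1/16$, and let $f:Y\to Q^\nu$ be
continuous. Put
\[ T=\{(y,\ell)\in Y\times L^\nu:
f_j(y)\ne\ell_j\text{ for at most $a\nu$ indices }j\}. \]
Suppose that the bundle over $T$ with fibre $\bigoplus_{j,i}(\lambda_i)_{\ell_j}$
embeds in a trivial bundle of rank less than $2p\nu$. Then there are $u\ge1$ and
a continuous map $F:Y^u\to Q^{u\nu}$ such that, at every point,
\begin{enumerate}
\item at least $au\nu/8$ slots of $F$ lie in $\partial Q$;
\item $F$ agrees with $f^{\times u}$ in each slot where $f^{\times u}$ lies in
$\partial Q$.
\end{enumerate}
\end{thm}

The second is \cite[Lemmas 4.2 and 4.3]{EN2}. The \emph{carrier} of a point of a
simplicial complex is the smallest simplex containing it.

\begin{lem}\label{Lpacket}
Let $\mathcal V$ be a finite open cover of $X$. Put $m=\D(\mathcal V)$ and
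$g=\lfloor(m+1)/(2p+2)\rfloor$. There are a finite simplicial complex $S$ and
continuous maps $q:X\to S$ and $\mathfrak f_1,\dots,\mathfrak f_g:S\to Q$ with
the following properties.
\begin{enumerate}
\item The preimage under $q$ of each open vertex star lies in a member of
$\mathcal V$.
\item Let $\sigma:Y\to S$ and $F_1,\dots,F_g:Y\to Q$ be continuous, with
$F_l=\mathfrak f_l\circ\sigma$ wherever $\mathfrak f_l\circ\sigma$ lies in
$\partial Q$. Then there is a continuous $\tilde\sigma:Y\to S$ such that, for
every $y$, the carrier of $\tilde\sigma(y)$ is a face of the carrier of
$\sigma(y)$ and has dimension at most $m-\#\{l:F_l(y)\in\partial Q\}$.
\end{enumerate}
\end{lem}

\begin{prop}\label{Plower}
Let $\U$ be a finite open cover with $d=\mdim(\alpha,\U)>0$. Let $p\ge1$ and
$0<\theta<1$, and put $g=\lfloor(\D(\U^n)+1)/(2p+2)\rfloor$. For every large $n$
there is a link $\gamma$, from the trivial cocycle to some cocycle $\psi$, with
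$\gamma(\cdot,0)=1$ and
\[ \spd(\gamma)\ge(1-\theta)\pi pg/n. \]
\end{prop}

\begin{proof}
Put $a=\theta/20$, $m=\D(\U^n)$ and $m_0=\D(\U)$. Since $m/n\to d$ and
$g/n\to d/(2p+2)$, we have $(m+1-ag/8)/n<d$ for all large $n$. Fix such an $n$,
and choose $\ep>0$ with
\begin{equation}\label{Egap}
\frac{m+1-ag/8}n+\frac{\ep g}n+2\ep(m_0+1)<d.
\end{equation}
Take $B\subset U$ from Lemma \ref{Ltower}, and $S,q,\mathfrak f_l$ from Lemma
\ref{Lpacket} for $\mathcal V=\U^n$. Choose continuous functions
$\chi,\chi':X\to[0,1]$, supported in $U$, such that $\chi'=1$ on $B$ and $\chi=1$
on the support of $\chi'$.

\medskip\noindent\emph{The link.}
The bundles $\lambda_i$ define a map $L\to(S^2)^p$. Fix $o\in Q\setminus L$, and
extend this map to a continuous $V:Q\to(D^3)^p$ with $V(o)=0$. Put
\[ b_l(x)=o+\chi(x)\big(\mathfrak f_l(qx)-o\big),\qquad
\gamma(x,\cdot)=e\big(V(b_1(x)),\dots,V(b_g(x))\big). \]
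This is a link from $1$ to $\psi=\gamma(\cdot,1)^{-1}$. The path
$\gamma(x,\cdot)$ has length at most $\pi pg$, and it is constant if
$\chi(x)=0$. Its unfolding $\Gamma$ is given on $[i,i+1]$, for $i\ge0$, by
\[ \Gamma(x,i+t)=\gamma(x,1)\cdots\gamma(\alpha^{i-1}x,1)\,\gamma(\alpha^ix,t). \]

Suppose that the asserted bound fails. Then there is a homotopy of links, with
unfoldings $\Gamma_s$, such that $\Gamma_0=\Gamma$ and $\Gamma_1$ is
$((1-\theta)\pi pg/n)$-Lipschitz in $t$. Passing to inscribed polygons in the
variable $s$, we may assume that all the tracks $s\mapsto\Gamma_s(x,t)$ have
length at most some constant $W$.

\medskip\noindent\emph{The bundle embedding.}
An orbit visits $U$ at most once in each interval of times
$I_j=[jn,(j+1)n)$. So the formula
\[ f_{j,l}(x)=o+\sum_{i\in I_j}\big(b_l(\alpha^ix)-o\big) \]
defines continuous maps $X\to Q$. For a large integer $J$, put
\[ N=Jn,\qquad \nu=Jg,\qquad k=p\nu,\qquad
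f=(f_{j,l})_{0\le j<J,\,1\le l\le g}:X\to Q^\nu. \]
Let $T\subset X\times L^\nu$ be as in Theorem \ref{Tcomp}. For $(x,\ell)\in T$,
apply $V$ in every slot of $\ell$ and of $f(x)$, obtaining $v\in(S^2)^k$ and
$w\in(D^3)^k$. They differ in at most $ak$ coordinates. We deform the family
$e(v)$ in three steps.

First consider the paths $e((1-s)v+sw)$. Their endpoints trace a path $\omega$
of length at most $2\pi ak$. Following each of them by the reverse of
$\omega|_{[0,s]}$, we deform $e(v)$, with fixed endpoints, to $e(w)$ followed by
the reverse of $\omega$. This last piece stays in place during the other two
steps.

Second, deform $e(w)$ to $\Gamma(x,\cdot)|_{[0,N]}$ by reparametrization. On each
$I_j$ the two differ only by pauses. Interpolating linearly between the two
parametrizations is continuous in $x$, because the path on $I_j$ shrinks to a
point when the value of $\chi$ at the visit to $U$ tends to zero.

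Third, for $0\le r\le N$, consider the path that does the following in turn:
\begin{itemize}
\item it follows the track from $\Gamma_0(x,0)$ to $\Gamma_1(x,0)$;
\item it follows $\Gamma_1(x,\cdot)$ on $[0,r]$;
\item it follows the track back from $\Gamma_1(x,r)$ to $\Gamma_0(x,r)$;
\item it follows $\Gamma_0(x,\cdot)$ on $[r,N]$.
\end{itemize}
For $r=0$ this is $\Gamma(x,\cdot)|_{[0,N]}$ preceded by a track and its reverse,
which can be grown from a constant path. Its length is at most
\[ 2W+\frac{\pi pg}n\,r+\pi pg\Big(\frac{N-r}n+2\Big)=\pi k+2W+2\pi pg \]
for every $r$, and at most $(1-\theta)\pi k+2W$ for $r=N$.

Thus Lemma \ref{Lbundle} applies with
\[ k_1=\lceil(1+2a)k+2W/\pi+2pg\rceil,\qquad
k_0=\lceil(1-\theta+2a)k+2W/\pi\rceil. \]
Here $4a<\theta$, and $W$ does not depend on $J$. So $k_0+k_1+2<2k$ for large
$J$. Fix such a $J\ge1/\ep$, large enough that Lemma \ref{Ltower} applies to all
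segments of length at least $N$. Theorem \ref{Tcomp} now provides $u$ and $F$.
Write
\[ F\big(x,\alpha^Nx,\dots,\alpha^{(u-1)N}x\big)
=(F_{j,l}(x))_{0\le j<uJ,\,1\le l\le g}. \]
At every $x$, at least $auJg/8$ of these slots lie in $\partial Q$. Moreover
$F_{j,l}=f_{j,l}$ wherever $f_{j,l}\in\partial Q$.

\medskip\noindent\emph{The contradiction.}
Let $0\le i<uN$, with $i\in I_j$. On the closed set $\{\chi\circ\alpha^i=1\}$ we
have $f_{j,l}=\mathfrak f_l\circ q\circ\alpha^i$. Let $\tilde\sigma_i$ be the map
on this set given by Lemma \ref{Lpacket}(2) for $q\circ\alpha^i$ and
$(F_{j,l})_l$. Let $q_0:X\to S_0$ be a map to the nerve of a refinement of $\U$
of order $m_0$. Write points of a cone as $[r,y]$, with $r=0$ the apex. Define
continuous maps from $X$ to the cones over $S$ and $S_0$ by
\[ Z_i(x)=[\chi'(\alpha^ix),\tilde\sigma_i(x)],\qquad
Z_i'(x)=\Big[1-\sum_{\max(0,i-n+1)\le h\le i}\chi'(\alpha^hx),\
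q_0(\alpha^ix)\Big]. \]
The sum has at most one nonzero term. Let $Z$ be the product of all the $Z_i$
and $Z_i'$.

For each $i$ and $x$, either $Z_i'(x)$ is not the apex, or $Z_h(x)$ is not the
apex for some $h$ with $i-n<h\le i$. In either case $Z(x)$ has a neighbourhood
whose preimage is mapped by $\alpha^i$ into a single member of $\U$. Hence every
point of $Z(X)$ has a neighbourhood whose preimage lies in a member of
$\U^{uN}$. It follows that $\D(\U^{uN})$ is at most the largest dimension of a
product cell carrying a point of $Z(X)$.

We bound this dimension. An interval $I_j$ contains at most one $i$ for which
$Z_i(x)$ is not the apex, and then $Z_i(x)$ has a carrier of dimension at most
$m+1-\#\{l:F_{j,l}(x)\in\partial Q\}$. At least $(1-\ep)uJ$ of the intervals
contain such an $i$, since they contain a visit to $B$. So the $Z_i$ contribute
at most $uJ(m+1-ag/8+\ep g)$. The point $Z_i'(x)$ is the apex except for at most
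$\ep uN+n\le2\ep uN$ values of $i$, each contributing at most $m_0+1$. Dividing
by $uN$ and using \eqref{Egap}, we get $\D(\U^{uN})/(uN)<d$. This contradicts
$d=\inf_h\D(\U^h)/h$.
\end{proof}

\begin{thm}\label{Texact}
The supremum of $\spd(\gamma)$, over all links between $SU(2)$-valued cocycles,
is $\frac\pi2\mdim(\alpha)$. The supremum is the same over the links that start
at the trivial cocycle and satisfy $\gamma(\cdot,0)=1$.
\end{thm}

\begin{proof}
The drift vanishes and $c_{SU(2)}=\pi/2$, so Theorem \ref{Tupper} gives the upper
bound. Letting $n\to\infty$ in Proposition \ref{Plower} shows that the smaller
supremum is at least
\[ (1-\theta)\,\frac{\pi p}{2p+2}\,\mdim(\alpha,\U). \]
Let $\theta\to0$ and $p\to\infty$, and take the supremum over $\U$.
\end{proof}

\section{Approximate conjugacy and $\mathcal Z$-stability}

\begin{thm}\label{Tclass}
Suppose that $\mdim(\alpha)=0$. Two cocycles $\phi,\psi:X\to K$ are approximately
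cohomologous if and only if, for every $\ep>0$, there is a link from $\phi$ to
$\psi$ of drift less than $\ep$. If $K$ is semisimple, the following are
equivalent.
\begin{enumerate}
\item $\phi$ and $\psi$ are approximately cohomologous.
\item $P_\phi\cong P_\psi$.
\item $(h\circ\alpha)\phi h^{-1}$ is homotopic to $\psi$ for some continuous
$h:X\to K$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{Tupper}, speed equals drift, so the first assertion follows from
Remark \ref{Rlink}. For semisimple $K$ the drift is zero. Conditions (2) and (3)
both say that a link exists.
\end{proof}

For unitary groups the invariant can be read off from the crossed product. We
use the description of the range of the traces due to Exel and Pimsner
\cite{Ex,Pi}. Let $\beta$ be a homeomorphism of a compact metrizable space $Y$,
and write $\tau_\mu$ for the trace on $C(Y)\rtimes_\beta\Z$ induced by
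$\mu\in M_\beta$. The functions $\mu\mapsto\tau_\mu(\xi)$, for
$\xi\in K_0(C(Y)\rtimes_\beta\Z)$, are exactly the functions
\begin{equation}\label{Erange}
\mu\mapsto\int\vartheta\,d\mu,\qquad \vartheta\in C(Y,\R),\quad
e^{2\pi\sqrt{-1}\,\vartheta}=\frac{f\circ\beta}f\ \text{ for some }f\in C(Y,\T).
\end{equation}
For a unital $C^*$-algebra $\mathcal A$, let $U_\infty(\mathcal A)$ be the stable
unitary group and $CU_\infty(\mathcal A)$ the closure of its commutator subgroup.
The de la Harpe--Skandalis determinant identifies the kernel of
$U_\infty(\mathcal A)/CU_\infty(\mathcal A)\to K_1(\mathcal A)$ with
$\Aff T(\mathcal A)$ modulo the closure of the image of $K_0(\mathcal A)$
\cite{Th}.

\begin{cor}\label{Cunitary}
Let $\alpha$ be minimal, let $\dim X\le2n-2$, and put
$\mathcal A=C(X)\rtimes_\alpha\Z$. Regard cocycles as unitaries in
$M_n(\mathcal A)$.
\begin{enumerate}
\item Two $SU(n)$-valued cocycles are approximately cohomologous if and only if
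they have the same class in $K_1(\mathcal A)$.
\item Two $U(n)$-valued cocycles are approximately cohomologous if and only if
they have the same class in $U_\infty(\mathcal A)/CU_\infty(\mathcal A)$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $X$ is finite dimensional, $\mdim(\alpha)=0$. The dimension bound gives
$[X,U(n)]=K^1(X)$, and $[X,SU(n)]$ is a natural direct summand of this group.
By the Pimsner--Voiculescu sequence, the kernel of $K^1(X)\to K_1(\mathcal A)$
is the image of $\id-\alpha^*$. So, for either group, a link from $\phi$ to
$\psi$ exists if and only if $[\phi]=[\psi]$ in $K_1(\mathcal A)$. This proves
(1).

The condition in (2) is necessary, because $h\circ\alpha$ is conjugate to $h$ in
$M_n(\mathcal A)$. Conversely, assume that it holds. Take a link $\gamma$, and put
$h=\gamma(\cdot,0)$. Let $2\pi\vartheta_\gamma(x)$ be the increment of
$\arg\det\gamma(x,\cdot)$. Up to a constant factor, $\vartheta_\gamma$ is
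$z_\gamma$. The path $t\mapsto\psi\gamma(\cdot,t)$ joins $\psi h$ to
$(h\circ\alpha)\phi$, and these two unitaries agree modulo
$CU_\infty(\mathcal A)$. Its determinant
$\mu\mapsto\int\vartheta_\gamma\,d\mu$ is therefore a uniform limit of functions
of the form \eqref{Erange}.

By the dimension bound, $\phi$ is homotopic to a cocycle $\phi'$ of the form
$\diag(\phi'',1)$. Let $\gamma'$ be a link from $\phi$ to $\phi'$. For $\vartheta$
and $f$ as in \eqref{Erange},
\[ \sigma(x,t)=\diag\big(1_{n-1},f(x)e^{2\pi\sqrt{-1}\,t\vartheta(x)}\big) \]
is a link from $\phi'$ to itself. Replacing $\gamma$ by
$\gamma\gamma'^{-1}\sigma^{-1}\gamma'$ replaces $\vartheta_\gamma$ by
$\vartheta_\gamma-\vartheta$. So there are links of arbitrarily small drift, and
Theorem \ref{Tclass} applies.
\end{proof}

\begin{thm}\label{Tequiv}
Let $\alpha$ be a minimal homeomorphism of an infinite compact metrizable space
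$X$. The following are equivalent.
\begin{enumerate}
\item $C(X)\rtimes_\alpha\Z$ is $\mathcal Z$-stable.
\item $\mdim(\alpha)=0$.
\item For every compact connected Lie group, every link has speed equal to its
drift.
\item For every path $(\psi_s)_{s\in[0,1]}$ in $C(X,SU(2))$ with $\psi_0=1$, and
every $\ep>0$, there is a path $(h_s)_{s\in[0,1]}$ in $C(X,SU(2))$ with
\[ \dist\big(h_s(\alpha x)h_s(x)^{-1},\psi_s(x)\big)\le\ep
\quad\text{for all }x\text{ and }s. \]
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of (1) and (2) is known \cite{EN1,OAI}. That of (2) and (3)
follows from Theorems \ref{Tupper} and \ref{Texact}.

(2)$\Rightarrow$(4). The homeomorphism $\alpha\times\id$ of $X\times[0,1]$ has
mean dimension zero and factors onto $\alpha$. The cocycle
$(x,s)\mapsto\psi_s(x)$ is null-homotopic. Apply Theorem \ref{Tclass}.

(4)$\Rightarrow$(2). Let $\gamma$ be a link from $1$ to $\psi$ with
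$\gamma(\cdot,0)=1$. Put $\psi_s=\gamma(\cdot,s)^{-1}$ and
$\gamma_s(x,t)=\gamma(x,st)$. Then $\gamma_s$ is a link from $1$ to $\psi_s$. For
small $\ep$, condition (4) and Remark \ref{Rlink} give a path of links $\eta_s$
from $1$ to $\psi_s$, each $\ep$-Lipschitz in $t$. The products
$\gamma\gamma_s^{-1}\eta_s\eta_0^{-1}$ are links from $1$ to $\psi$, and they
form a homotopy from $\gamma$ to $\eta_1\eta_0^{-1}$. Hence
$\spd(\gamma)\le2\ep$. So $\spd(\gamma)=0$, and Theorem \ref{Texact} gives
$\mdim(\alpha)=0$.
\end{proof}

\section{Approximate $K$-conjugacy of rigid extensions}

Let $K$ be semisimple, and let $M=K/H$ for a closed subgroup $H$. Write $m_M$ for
the invariant probability measure on $M$. In this section $\alpha\times\phi$ acts
on $Y=X\times M$. As in \cite{LM2}, we call it \emph{rigid} if its invariant
probability measures are exactly the products $\mu\times m_M$, $\mu\in M_\alpha$.

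We recall the notion of \cite[Section 7]{LM3}. Let $\beta_0,\beta_1$ be
homeomorphisms of $Y$, with crossed products $\mathcal A_0,\mathcal A_1$ and
inclusions $j_0,j_1$ of $C(Y)$. They are \emph{approximately $K$-conjugate} if
there are homeomorphisms $\sigma_n$ of $Y$ and isomorphisms
$\Phi_n:\mathcal A_1\to\mathcal A_0$ such that
\[ \sigma_n\beta_0\sigma_n^{-1}\to\beta_1\ \text{uniformly},\qquad
\|\Phi_n(j_1(f))-j_0(f\circ\sigma_n)\|\to0\quad(f\in C(Y)), \]
and likewise with the two systems interchanged. The $\Phi_n$ must have a common
$KL$-class, and the isomorphisms in the other direction must have the inverse
class.

\begin{thm}\label{TK}
Let $\alpha$ be minimal with $\mdim(\alpha)=0$, and suppose that
$C(X)\rtimes_\alpha\Z$ has real rank zero. Let $\phi,\psi:X\to K$ be cocycles such
that $\alpha\times\phi$ and $\alpha\times\psi$ are minimal and rigid on
$X\times M$. If $P_\phi\cong P_\psi$, then the two systems are approximately
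$K$-conjugate.
\end{thm}

\begin{proof}
After an exact conjugacy, we may assume that there is a link $\gamma$ from $\phi$
to $\psi$ with $\gamma(\cdot,0)=1$. Then $\phi_s=\psi\gamma(\cdot,1-s)$ is a path
of cocycles from $\phi$ to $\psi$. By Theorem \ref{Tupper} and Remark \ref{Rlink},
there are \emph{null-homotopic} maps $h_n:X\to K$ satisfying \eqref{Eapp} with
$\ep=1/n$. Put $\sigma_n(x,y)=(x,h_n(x)y)$. These homeomorphisms and their
inverses give approximate conjugacies in both directions. They are homotopic to
the identity and preserve every $\mu\times m_M$.

Put $\beta_s=\alpha\times\phi_s$ and $\mathcal A_s=C(Y)\rtimes_{\beta_s}\Z$. The
space $X$ has the small boundary property \cite{Li}. By rigidity, so do
$(Y,\beta_0)$ and $(Y,\beta_1)$. Hence $\mathcal A_0$ and $\mathcal A_1$ are
$\mathcal Z$-stable \cite{LW,EN1}. Both contain $C(X)\rtimes_\alpha\Z$, and the
inclusions induce bijections on tracial states. Thus the image of
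$K_0(\mathcal A_i)$ is dense in $\Aff T(\mathcal A_i)$, and $\mathcal A_i$ has
real rank zero \cite{R}. Being simple, nuclear, $\mathcal Z$-stable and in the
UCT class, both algebras have tracial rank zero \cite{CETWW,TWW,W}.

The $\beta_s$ together form a homeomorphism of $Y\times[0,1]$. Let $\mathcal C$
be its crossed product. By the Pimsner--Voiculescu sequence and the UCT, the
evaluations $\mathrm{ev}_s:\mathcal C\to\mathcal A_s$ are $KK$-equivalences. We
obtain an invertible $\kappa\in KK(\mathcal A_1,\mathcal A_0)$ with
$\kappa\circ[j_1]=[j_0]$.

We claim that $\kappa$ preserves the pairing of $K_0$ with each
$\tau_{\mu\times m_M}$. For $\xi\in K_0(\mathcal C)$, the number
$\tau_{\mu\times m_M}((\mathrm{ev}_s)_*\xi)$ is continuous in $s$. It is given by
\eqref{Erange} for some $\vartheta$ and $f$. Since $M$ is connected and has
finite fundamental group, $f=f_0e^{2\pi\sqrt{-1}\,b}$ with $f_0\in C(X,\T)$ and
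$b\in C(Y,\R)$. Then $\vartheta-(b\circ\beta_s-b)$ is a function of $x$ alone, of
the type in \eqref{Erange} for $(X,\alpha)$. So our number lies in the countable
group $\tau_\mu(K_0(C(X)\rtimes_\alpha\Z))$, and it is constant in $s$. This
proves the claim.

The orders on $K_0$ are determined by the traces \cite{R}, so $\kappa$ induces a
unital order isomorphism. By the classification of algebras of tracial rank zero
\cite{L1,Da}, there is an isomorphism $\Phi:\mathcal A_1\to\mathcal A_0$ with
$[\Phi]=\kappa$ in $KL$. As the real rank is zero, $\Phi$ matches the two traces
defined by each $\mu\times m_M$. Therefore the unital monomorphisms
$\Phi\circ j_1$ and $f\mapsto j_0(f\circ\sigma_n)$ have the same $KL$-class and
agree on all traces. By Lin's uniqueness theorem \cite{L2}, they are
approximately unitarily equivalent. Composing $\Phi$ with suitable inner
automorphisms gives the $\Phi_n$. The same argument applies to $\Phi^{-1}$ and
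$\sigma_n^{-1}$.
\end{proof}

\section{Examples}

\begin{exm}
Let $\alpha$ be a minimal rotation of $\T^3$. The group $[\T^3,SU(2)]$ is $\Z$, by
degree, and $\alpha$ acts trivially on it. By Theorem \ref{Tclass}, two continuous
$SU(2)$-cocycles are approximately cohomologous if and only if they have the same
degree. The crossed product of $\alpha$ has real rank zero. So by Theorem
\ref{TK}, any two uniquely ergodic homeomorphisms $\alpha\times\phi$ of
$\T^3\times S^3$ with cocycles of the same degree are approximately
$K$-conjugate. They are automatically minimal and rigid, since they preserve the
product of the Haar measures.
\end{exm}

\begin{exm}
Let $(Z,\sigma)$ be a Cantor minimal system, and let $\alpha$ be a minimal
extension of it on $X=Z\times\T^3$ by rotations. A cocycle $\phi:X\to SU(2)$ has a
fibrewise degree $\deg\phi\in C(Z,\Z)$, which determines its homotopy class. By
Theorem \ref{Tclass}, the complete invariant for approximate cohomology is the
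class of $\deg\phi$ in the dimension group $K^0(Z,\sigma)$. In particular,
cocycles that are not homotopic can be approximately cohomologous.
\end{exm}

\begin{exm}
Let $\alpha$ be a minimal homeomorphism of positive mean dimension $d$, such as
the one constructed in \cite{LW}. By Theorem \ref{Texact}, there is a link from
the trivial cocycle to a null-homotopic $SU(2)$-cocycle whose speed is as close
to $\pi d/2$ as we wish, although its drift is zero. By Theorem \ref{Tequiv},
there is a null-homotopic $SU(2)$-cocycle over $(X\times[0,1],\alpha\times\id)$
that is not a uniform limit of coboundaries. So the hypothesis on mean dimension
cannot be removed from Theorem \ref{Tclass}.
\end{exm}

\end{document}
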